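\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}

\title[Model Spaces of Step and Rank Three]{On Commutative Algebras and Sub-Riemannian Model Spaces of Step and Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
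\subjclass[2020]{53C17, 17B25}
\keywords{Sub-Riemannian model spaces, isometry algebras, $\mathrm{G}_2$}

\begin{document}

\begin{abstract}
We give a short proof of Berge and Grong's classification of the sub-Riemannian model spaces of step and rank three. The copies of the standard representation of $\so(3)$ inside the isometry algebra form a commutative algebra of dimension three or four, and two evaluations of the Jacobi identity determine it in all cases. For spaces of dimension nine it is $\R[t]/(t^4-a_1t^2-a_2)$, and the real roots of this quartic decide both compactness and the existence of a group structure. One further calculation with four scalars settles dimensions eleven and fourteen together.
\end{abstract}

\maketitle

\section{Introduction}

Among simply connected Riemannian manifolds, the Euclidean spaces, spheres and hyperbolic spaces are singled out by symmetry alone: their isometries act transitively on orthonormal frames. This description makes no reference to curvature, and Grong \cite{Gro} used it to define reference spaces in sub-Riemannian geometry. A simply connected, bracket-generating sub-Riemannian manifold $(M,H,g)$ is a \emph{model space} if every linear isometry between two fibers of $H$ is the restricted differential of a smooth isometry of $M$. Grong determined the model spaces of step two, as well as those of step three with one particular tangent cone. Berge and Grong then classified all model spaces of step and rank three \cite[Theorem~1.1]{BG}. The purpose of this paper is to give a simpler proof of their theorem. We write $\lambda M$ for $(M,H,\lambda^2g)$.

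\begin{theorem}[Berge--Grong]\label{th:main}
Every model space of step and rank three has dimension $9$, $11$ or $14$.
\begin{enumerate}[\rm (a)]
\item Those of dimension $9$ form a family $\mathsf C_{3,3}(a_1,a_2)$, $(a_1,a_2)\in\R^2$, of pairwise non-isometric spaces, with
\[\lambda\mathsf C_{3,3}(a_1,a_2)=\mathsf C_{3,3}(a_1/\lambda^2,a_2/\lambda^4),\qquad\lambda>0.\]
Such a space admits a Lie group structure for which $(H,g)$ is left invariant and every orientation preserving isometry is a left translation composed with an automorphism if and only if
\begin{equation}\label{eq:group}
a_2\geq0,\qquad\text{or}\qquad a_2<0\ \text{ and }\ a_1\geq2\sqrt{-a_2}.
\end{equation}
It is compact if and only if $a_2<0$ and $a_1>2\sqrt{-a_2}$.
\item Up to scaling, exactly three have dimension $11$. One is a Carnot group. The isometry algebras of the other two are the compact form $\fg_2^c$ and the split form $\fg_2^s$ of $\fg_2$.
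\item The free nilpotent group $\mathsf F[3,3]$ is the only one of dimension $14$.
\end{enumerate}
\end{theorem}

The last inequality in \eqref{eq:group} is reversed in the statement of \cite[Theorem~1.1]{BG}. That is a misprint: condition \eqref{eq:group} is the one found in \cite[Theorem~5.2]{BG}. See also Remark~\ref{re:misprint}.

The proof in \cite{BG} sorts the spaces by their tangent cone and treats each class separately. In dimension nine it starts from the classification in \cite[Theorem~6.1]{Gro}, computes the holonomy of a family of partial connections, and identifies the isometry algebras case by case. In dimensions eleven and fourteen it writes down the general equivariant bracket, with nine and eighteen unknown constants, and extracts eight and eighteen equations from the Jacobi identity.

Here we collect all three-dimensional summands of the isometry algebra into one commutative algebra $A$, and evaluate the Jacobi identity twice, on arbitrary elements of $A$. In dimension nine the outcome is that $A$ is associative, which turns (a) into a statement about a quartic polynomial. In the other two dimensions we are left with the same three equations in four scalars. Connections, holonomy and tangent cones are not needed, and no result of \cite{BG} or \cite{Gro} is assumed. Beyond standard Lie theory, we quote only the regularity of isometries \cite{CLD} and a classical model of $\fg_2^s$ \cite{Dra}.

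Several ideas are borrowed. The passage to the isometry algebra in Section~\ref{sec:model} is a version of \cite[Section~3]{Gro}. Constraining the bracket by a point reflection, equivariance and the Jacobi identity is the strategy of \cite{BG}. The examples, and the normalization of the parameters $a_1$, $a_2$ and $\kappa$, also come from these two papers. Multiplying the elements of a multiplicity space of a three-dimensional simple subalgebra goes back to Tits \cite{Tit}. When five-dimensional summands are present, this belongs to the theory of structurable algebras and $BC_1$-graded Lie algebras \cite{All,BS,EO}, and Lemma~\ref{le:jacobi} is a small instance of such a coordinatization, proved directly. Our contribution is to apply it to model spaces and to solve the resulting identities.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} translates the problem into Lie algebra terms. The algebra $A$ and its identities appear in Section~\ref{sec:algebra}, where we also find the possible dimensions. Parts (a), (b) and (c) are proved in Sections~\ref{sec:9}, \ref{sec:11} and \ref{sec:14}.

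\section{Preliminaries}\label{sec:prelim}

\subsection{Sub-Riemannian Manifolds and Isometries}
Let $M$ be a connected manifold and $H\subseteq TM$ a subbundle with a fiber metric $g$. Denote by $H^j$ the pointwise span of the brackets of at most $j$ sections of $H$. We assume that $H$ is \emph{bracket-generating}, that is, the $H^j$ exhaust $TM$. It is \emph{equiregular} if each $H^j$ has constant rank. These ranks then form the \emph{growth vector}, and the \emph{step} is the least $j$ with $H^j=TM$. The \emph{rank} is that of $H$. An \emph{isometry} is a bijection preserving the Carnot--Carath\'eodory distance.

\begin{proposition}[Capogna--Le Donne \cite{CLD}]\label{pr:CLD}
An isometry between equiregular sub-Riemannian manifolds is a diffeomorphism preserving the sub-Riemannian structures. It is determined by its value and the restriction of its differential to $H$ at one point. The isometries of an equiregular manifold form a Lie transformation group.
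\end{proposition}

This applies to model spaces, since they are homogeneous under smooth isometries.

\subsection{Representations of $\so(3)$}\label{sec:rep}
Let $V=\R^3$, with standard basis $e_1,e_2,e_3$. We identify $(V,\times)$ with $\so(3)$ by $u\mapsto\hat u$, where $\hat uv=u\times v$. Let $W$ be the space of traceless symmetric $3\times3$ matrices, with the action $u\cdot T=[\hat u,T]$, and put
\[u\odot v=3(uv^\top+vu^\top)-2\langle u,v\rangle I\in W.\]
Thus $u\cdot(v\odot w)=(u\times v)\odot w+v\odot(u\times w)$. The representations $V$ and $W$ are absolutely irreducible, and the Clebsch--Gordan formula gives
\[\wedge^2V\simeq V,\qquad V\otimes V\simeq\R\oplus V\oplus W,\qquad V\otimes W\simeq V\oplus W\oplus U,\]
with $U$ irreducible of dimension seven. Up to scalars, the only equivariant maps from $V\otimes V$ to $V$ and to $W$ are therefore $u\times v$ and $u\odot v$. Those from $V\otimes W$ to $V$ and to $W$ are $Tu$ and $u\cdot T$.

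\section{Model spaces of rank three}\label{sec:model}

\subsection{Isometries and Model Algebras}
We begin by describing what a model space of rank three amounts to infinitesimally.

\begin{definition}
A \emph{model algebra} is a finite-dimensional real Lie algebra $\fg$, together with an involutive automorphism $\sigma$ with eigenspaces $\fg^\pm$, and injective linear maps $\one\colon V\to\fg^+$ and $x\colon V\to\fg^-$, such that
\[[\one(u),\one(v)]=\one(u\times v),\qquad[\one(u),x(v)]=x(u\times v),\]
and such that the images of $\one$ and $x$ generate $\fg$.
\end{definition}

Isomorphisms are required to respect $\sigma$, $\one$ and $x$. We regard $\fg$ as a representation of $\so(3)$ through $\one$, and we define subrepresentations
\[\fk=\one(V),\qquad\fg^1=\fk\oplus x(V),\qquad\fg^{j+1}=\fg^j+[\fg^1,\fg^j]=\fg^j+[x(V),\fg^j].\]
Let $\tilde G$ be the simply connected group of $\fg$ and $\tilde K$ its connected subgroup with Lie algebra $\fk$. Being an image of $\mathrm{SU}(2)$, the group $\tilde K$ is compact. We give $\tilde G/\tilde K$ the invariant sub-Riemannian structure whose horizontal space at the base point $o$ is $\fg^1/\fk$, identified isometrically with $V$ by $x$.

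\begin{proposition}\label{pr:dictionary}
The assignment $\fg\mapsto M=\tilde G/\tilde K$ is a bijection from isomorphism classes of model algebras to isometry classes of model spaces of rank three. The isometry algebra of $M$ is $\fg$, and $\rank H^j=\dim\fg^j-3$. Replacing $M$ by $\lambda M$ replaces $x$ by $x/\lambda$.
\end{proposition}

\begin{proof}
Let $M$ be a model space of rank three and $G=\Isom(M)$. By Proposition~\ref{pr:CLD}, $G$ acts simply transitively on the orthonormal frames of $H$. Hence a frame $f\colon V\to H_o$ identifies the stabilizer of $o$ with $\mathrm O(3)$. This gives $\one$, and we set $\sigma=\Ad(-I)$. Let $\pi\colon G\to M$ be the orbit map. The surjection $d\pi\colon\fg\to T_oM$ is $\mathrm O(3)$-equivariant, its kernel is $\fk\subseteq\fg^+$, and $-I$ acts by $-1$ on $H_o$. So $f$ has a unique lift $x\colon V\to\fg^-$, which is equivariant.

The preimage of $H$ in $TG$ is the left translate of $\fg^1$. It is spanned by vertical fields and lifts of sections of $H$. Taking brackets shows that the preimage of $H^j$ is the left translate of $\fg^j$, so
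\begin{equation}\label{eq:flag}
H^j_o=\fg^j/\fk.
\end{equation}
In particular $\fg$ is a model algebra. If two model spaces are isometric, then some isometry matches their chosen frames, and conjugation by it identifies their model algebras. Moreover $\tilde G$ acts transitively on $M$, and the stabilizer of $o$ is connected because $M$ is simply connected. Thus $M=\tilde G/\tilde K$.

Conversely, let $\fg$ be a model algebra. Then $M=\tilde G/\tilde K$ is simply connected, and it is bracket-generating because \eqref{eq:flag} holds for the same reason as before. The group $\tilde K$ induces all rotations of $H_o$. The automorphism of $\tilde G$ integrating $\sigma$ descends to an isometry inducing $-I$ on $H_o$. Hence $M$ is a model space, and $\dim\Isom(M)=\dim M+3=\dim\fg$. The map from $\fg$ to the isometry algebra is injective, since its kernel lies in $\fk$, which acts faithfully on $H_o$. It is therefore an isomorphism, and it respects $\sigma$, $\one$ and $x$ by construction. Finally, $f/\lambda$ is an orthonormal frame of $\lambda M$.
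\end{proof}

\subsection{Compatible Lie Group Structures and Compactness}
As in \cite{Gro,BG}, orientation refers to the bundle $H$, which is orientable since $M$ is simply connected. The positively oriented orthonormal frames form a connected manifold. So the orientation preserving isometries form the identity component $G_0$ of $\Isom(M)$, which is the image of $\tilde G$. We call a Lie group structure as in Theorem~\ref{th:main}~(a) \emph{compatible}.

\begin{lemma}\label{le:group}
Let $M$ be a model space with model algebra $\fg$.
\begin{enumerate}[\rm (a)]
\item $M$ has a compatible Lie group structure if and only if $\fg$ has an ideal complementary to $\fk$.
\item $M$ is compact if and only if the Killing form of $\fg$ is negative definite.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compatible structure, the left translations form a normal Lie subgroup of $G_0$ acting simply transitively. Its Lie algebra is the required ideal. Conversely, such an ideal gives $\tilde G=N\rtimes\tilde K$. Then $M=N$, on which $N$ acts by left translations and $\tilde K$ by automorphisms. For (b), note that $M$ is compact exactly when $\tilde G$ is. By Weyl's theorem and its converse, a simply connected Lie group is compact exactly when its Killing form is negative definite.
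\end{proof}

\section{Step three and the algebra of equivariant maps}\label{sec:algebra}

\subsection{Two Carnot Model Spaces}\label{sec:carnot}
The free nilpotent Lie algebra of step three on $V$ has layers of dimension $3$, $3$ and $8$, and $\mathrm O(3)$ acts on it by automorphisms. Its simply connected group $\mathsf F[3,3]$, with the left invariant structure given by $V$, is therefore a model space of dimension $14$. The third layer is an eight-dimensional quotient of $V\otimes\wedge^2V$, so it is isomorphic to $V\oplus W$. The summand $V$ of this layer is central and $\mathrm O(3)$-invariant. Dividing by it gives a Carnot group $\mathsf A_{3,3}$, which is a model space of step and rank three and of dimension $11$.

\subsection{Multiplying Equivariant Maps}
From now on, $\fg$ is the model algebra of a model space $M$ of step and rank three. Let
\[A=\{a\colon V\to\fg\ :\ a\text{ is linear and $\so(3)$-equivariant}\}.\]
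By Schur's lemma, evaluation identifies $A\otimes V$ with the sum of all copies of $V$ in $\fg$. We call $a$ \emph{even} or \emph{odd} if it takes values in $\fg^+$ or $\fg^-$, respectively.

Since $[x(u),x(v)]$ is skew-symmetric, there is an even $y\in A$ with
\begin{equation}\label{eq:xx}
[x(u),x(v)]=y(u\times v).
\end{equation}
The Jacobi identity gives $\sum_i[x(e_i),y(e_i)]=0$. So $u\otimes v\mapsto[x(u),y(v)]$ vanishes on the trivial summand of $V\otimes V$, and
\begin{equation}\label{eq:xy}
[x(u),y(v)]=r(u\times v)+s(u\odot v)
\end{equation}
for an odd $r\in A$ and an equivariant map $s\colon W\to\fg^-$, which is zero or injective.

\begin{lemma}\label{le:dimension}
We have $\fg=(A\otimes V)\oplus s(W)$. The even part of $A$ has basis $\one,y$, and the odd part is spanned by $x,r$. There are three possibilities:
\[\begin{array}{c|ccc}
\dim M&9&11&14\\\hline
\dim A&4&3&4\\
\dim s(W)&0&5&5
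\end{array}\]
\end{lemma}

\begin{proof}
We have $\fg^2=\fg^1+y(V)$ and $\fg=\fg^3=\fg^2+r(V)+s(W)$. This gives the decomposition and shows that $\one,x,y,r$ span $A$. Since the step is three, $\fg^1\neq\fg^2\neq\fg^3$. The first inequality makes $\one$ and $y$ independent, and the second excludes $\dim A=3$ when $s=0$. Finally, $\dim M=3\dim A+\dim s(W)-3$.
\end{proof}

By Section~\ref{sec:rep}, for all $a,b\in A$ we can now write
\begin{align}
[a(u),b(v)]&=(ab)(u\times v)+\omega(a,b)\,s(u\odot v),\label{eq:ab}\\
[a(u),s(T)]&=(Pa)(Tu)+\ell(a)\,s(u\cdot T).\label{eq:as}
\end{align}
This defines a bilinear product on $A$, a bilinear form $\omega$, and linear maps $P\colon A\to A$ and $\ell\colon A\to\R$. If $s=0$, we take $\omega$, $P$ and $\ell$ to be zero. The following properties are immediate.
\begin{enumerate}[\rm (I)]
\item The product is commutative and $\omega$ is skew-symmetric, because the bracket is skew-symmetric.
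\item The element $\one$ is a unit and $\omega(\one,\cdot)=0$, by equivariance. We identify $\R\one$ with $\R$.
\item The product respects parity, $\omega$ vanishes on pairs of equal parity, and $\ell$ vanishes on odd elements, because $s(W)\subseteq\fg^-$.
\item We have $y=x^2$ and $r=xy$. If $s\neq0$, then $\omega(x,y)=1$ and $\ell(\one)=1$.
\end{enumerate}

\begin{lemma}\label{le:jacobi}
For all $a,b,c\in A$,
\begin{align}
b(ac)-a(bc)&=2\omega(a,b)Pc+3\omega(a,c)Pb-3\omega(b,c)Pa,\tag{J1}\label{J1}\\
\omega(a,bc)-\omega(b,ac)&=2\omega(a,b)\ell(c)+\omega(a,c)\ell(b)-\omega(b,c)\ell(a),\tag{J2}\label{J2}\\
\ell(a)^2-\ell(a^2)&=3\omega(a,Pa).\tag{J3}\label{J3}
\end{align}
\end{lemma}

\begin{proof}
If $s=0$, only \eqref{J1} needs proof. Write $a_i=a(e_i)$ and $s_{ij}=s(e_i\odot e_j)$. By \eqref{eq:as},
\[[a_1,s_{12}]=3(Pa)_2+\ell(a)s_{13},\qquad[s_{11},c_2]=2(Pc)_2+2\ell(c)s_{13}.\]
By \eqref{eq:ab}, $[b_1,c_2]=(bc)_3+\omega(b,c)s_{12}$ and $[a_1,b_1]=\omega(a,b)s_{11}$. Hence
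\begin{align*}
[a_1,[b_1,c_2]]&=\bigl(3\omega(b,c)Pa-a(bc)\bigr)_2+\bigl(\omega(a,bc)+\omega(b,c)\ell(a)\bigr)s_{13},\\
[[a_1,b_1],c_2]&=2\omega(a,b)(Pc)_2+2\omega(a,b)\ell(c)s_{13}.
\end{align*}
The two components of $[a_1,[b_1,c_2]]-[b_1,[a_1,c_2]]=[[a_1,b_1],c_2]$ are \eqref{J1} and \eqref{J2}.

Next, the component of $[a(u),[a(v),s(T)]]$ in $s(W)$ is
\[\ell(a)^2\,s\bigl(u\cdot(v\cdot T)\bigr)+\omega(a,Pa)\,s(u\odot Tv).\]
Since $[a(u),a(v)]=a^2(u\times v)$, the Jacobi identity for $a(u)$, $a(v)$, $s(T)$ gives
\[\bigl(\ell(a)^2-\ell(a^2)\bigr)\,(u\times v)\cdot T=\omega(a,Pa)\,(v\odot Tu-u\odot Tv).\]
Take $u=e_1$, $v=e_2$ and $T=e_1\odot e_3$. Then $e_3\cdot T=e_2\odot e_3$, $Tu=3e_3$ and $Tv=0$, which yields \eqref{J3}.
\end{proof}

\section{Model spaces with growth vector $(3,6,9)$}\label{sec:9}

For real numbers $a_1,a_2$, put
\[p(t)=t^4-a_1t^2-a_2,\qquad A_p=\R[t]/(p).\]
The space $A_p\otimes V$ is a Lie algebra under $[a\otimes u,b\otimes v]=ab\otimes(u\times v)$. It is a model algebra with $\one(u)=1\otimes u$, $x(u)=t\otimes u$, and $\sigma$ induced by $t\mapsto-t$. We denote its model space by $\mathsf C_{3,3}(a_1,a_2)$. Since $\fg^j=\spn\{1,\dots,t^j\}\otimes V$, the growth vector is $(3,6,9)$. In the basis $t,t^2,t^3,1$, the bracket is the one displayed in \cite[Theorem~5.1]{BG}, so our parameters agree with the ones used there.

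\begin{proof}[Proof of Theorem~\ref{th:main}~{\rm (a)}]
Let $\dim M=9$. By Lemma~\ref{le:dimension} we have $s=0$, so \eqref{J1} reads $b(ac)=a(bc)$. Together with commutativity, this says that $A$ is associative. It has basis $1,x,x^2,x^3$, and $x^4$ is even, so
\[x^4=a_1x^2+a_2\]
for unique numbers $a_1,a_2$. These are invariants of the model algebra, and $\fg=A_p\otimes V$ by \eqref{eq:ab}. Proposition~\ref{pr:dictionary} now gives the classification. Replacing $x$ by $x/\lambda$ gives the scaling law.

An ideal of $\fg$ is a subrepresentation, so the ideals of $\fg$ are the spaces $J\otimes V$ with $J$ an ideal of $A_p$. Such an ideal is complementary to $\fk$ exactly when $J$ has codimension one, that is, when $J=(t-c)$ for a real root $c$ of $p$. By Lemma~\ref{le:group}~(a), a compatible Lie group structure exists if and only if $\tau^2-a_1\tau-a_2$ has a root $\tau\geq0$. This is condition \eqref{eq:group}.

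The Killing form of $\fg$ is $(a\otimes u,b\otimes v)\mapsto-2\tr(ab)\langle u,v\rangle$, where $\tr$ denotes the trace of multiplication in $A_p$. If $p$ has four distinct real roots, then $A_p\cong\R^4$ and the form is negative definite. Otherwise $A_p$ has a nonzero nilpotent element or a direct factor $\mathbb C$, and in either case $\tr(a^2)\leq0$ for some $a\neq0$. By Lemma~\ref{le:group}~(b), $M$ is compact if and only if $\tau^2-a_1\tau-a_2$ has two distinct positive roots, that is, $a_2<0$ and $a_1>2\sqrt{-a_2}$.
\end{proof}

\begin{remark}\label{re:misprint}
The polynomial $p$ also arises in the holonomy computation of \cite[Lemma~5.4]{BG}. For $p=(t^2-1)(t^2-4)$ we obtain the compatible group structure $\mathsf C_{3,3}(5,-4)=\mathrm{SU}(2)^3$, while $p=t^4+1$ shows that $\mathsf C_{3,3}(0,-1)$ has none. So the inequality in \eqref{eq:group} cannot be reversed.
\end{remark}

\section{Model spaces with growth vector $(3,6,11)$}\label{sec:11}

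\subsection{A Complete Invariant}
Suppose that $\dim M$ is $11$ or $14$, so that $s\neq0$. We define
\[\kappa=\ell(y)/3.\]
By Proposition~\ref{pr:dictionary}, this is an isometry invariant. Replacing $x$ by $x/\lambda$ divides $y$ by $\lambda^2$ and leaves $\ell$ unchanged, so $\kappa(\lambda M)=\kappa(M)/\lambda^2$. The next lemma treats both dimensions.

\begin{lemma}\label{le:kappa}
A model space of step and rank three and of dimension $11$ or $14$ is determined up to isometry by its dimension and $\kappa$. In dimension $11$ we have $xy=7\kappa x$, and in dimension $14$ we have $\kappa=0$.
\end{lemma}

\begin{proof}
Define numbers $\alpha,\beta,\gamma$ and an odd element $z\in A$ by
\[y^2=\alpha y+\beta,\qquad\gamma=\omega(xy,y),\qquad z=xy-\gamma x.\]
Then $\omega(z,y)=0$, so $\omega(z,\cdot)=0$ and $\ell(z)=0$ by (II) and (III). Since $\omega(x,y)=1$, the element $z$ is either zero or independent of $x$. By Lemma~\ref{le:dimension}, $z\neq0$ exactly when $\dim M=14$.

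We first show that
\begin{equation}\label{eq:z}
zx=zy=0,\qquad\beta z=0.
\end{equation}
Put $a=z$ in \eqref{J2}, and $a=z$, $c=b$ in \eqref{J1}. This gives
\[\omega(b,zc)=0,\qquad zb^2=b(zb)\qquad\text{for all }b,c\in A.\]
The element $zx$ is even and $\omega(x,zx)=0$, so $zx$ is a scalar $\mu$. Then $zy=x(zx)=\mu x$, and $\mu=\omega(zy,y)=0$. Finally $\beta z=zy^2=y(zy)=0$, proving \eqref{eq:z}.

Now apply \eqref{J1} to $(x,y,x)$ and $(x,y,y)$, and \eqref{J2} to $(x,y,y)$:
\begin{align*}
5Px&=y^2-x(xy)=\beta-(\gamma-\alpha)y,\\
5Py&=y(xy)-xy^2=(\gamma-\alpha)xy-\beta x,\\
9\kappa&=\omega(x,y^2)-\omega(y,xy)=\alpha+\gamma.
\end{align*}
Identity \eqref{J3} for $a=x$ reads $-3\kappa=-\frac35(\gamma-\alpha)$. Hence $\alpha=2\kappa$ and $\gamma=7\kappa$. For $a=y$ it then reads
\[9\kappa^2-(6\kappa^2+\beta)=\tfrac35(\beta-35\kappa^2),\qquad\text{that is,}\qquad\beta=15\kappa^2.\]
If $z=0$, then $xy=7\kappa x$. If $z\neq0$, then $\beta=0$ by \eqref{eq:z}, and so $\kappa=0$.

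It remains to see that the bracket is determined. Besides \eqref{eq:xx}, we have found
\begin{gather*}
[x(u),y(v)]=(7\kappa x+z)(u\times v)+s(u\odot v),\\
[x(u),z(v)]=0,\qquad[x(u),s(T)]=(3\kappa^2-\kappa y)(Tu).
\end{gather*}
Given two model algebras with the same dimension and the same $\kappa$, let $\phi$ be the linear bijection that matches their maps $\one,x,y,z,s$. It respects $\sigma$. It satisfies $\phi\circ\ad\xi=\ad(\phi\xi)\circ\phi$ for $\xi\in\fk$ by equivariance, and for $\xi\in x(V)$ by the formulas above. The elements $\xi$ with this property form a subalgebra, and $\fk$ and $x(V)$ generate $\fg$. So $\phi$ is an isomorphism of model algebras, and Proposition~\ref{pr:dictionary} applies.
\end{proof}

\subsection{The Two Real Forms of $\fg_2$}
We use the classical model
\[\fg_2^s=\mathfrak{sl}(3,\R)\oplus V\oplus V^*,\]
see \cite[Section~2.1]{Dra}. Here $\mathfrak{sl}(3,\R)$ is a subalgebra acting in the standard way on $V$ and $V^*$. With $u^*=\langle u,\cdot\rangle$, the remaining brackets are
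\[[u,v]=2(u\times v)^*,\qquad[u^*,v^*]=2\,u\times v,\qquad[u,v^*]=\langle u,v\rangle I-3uv^\top.\]

\begin{lemma}\label{le:G2}
The Lie algebras $\fg_2^s$ and $\fg_2^c$ are the isometry algebras of model spaces with growth vector $(3,6,11)$ and with $\kappa=-1$ and $\kappa=1$, respectively.
\end{lemma}

\begin{proof}
The map $\sigma(X+u+v^*)=-X^\top+v+u^*$ preserves the brackets above. Put $\one(u)=\hat u$, $x(u)=u-u^*$ and $m(u)=u+u^*$. Using $\widehat{u\times v}=vu^\top-uv^\top$, we find
\[[x(u),x(v)]=2m(u\times v)-3\,\one(u\times v),\qquad[x(u),m(v)]=-2x(u\times v)-u\odot v.\]
Hence $\fg^2=\so(3)\oplus V\oplus V^*$ and $\fg^3=\fg_2^s$. We have a model algebra with the stated growth vector. In it $y=2m-3$ and $xy=-7x$, so $\kappa=-1$ by Lemma~\ref{le:kappa}.

The real form $\fg^+\oplus i\fg^-$ of $\fg_2$ is a model algebra with $ix$ in place of $x$. This changes the sign of $y$ and therefore gives $\kappa=1$. To identify this real form, let $B$ be the Killing form of $\fg_2^s$. On $\mathfrak{sl}(3,\R)$, the three summands contribute $B(X,Y)=(6+1+1)\tr XY$. By comparing weights, $V$ and $V^*$ are isotropic and orthogonal to $\mathfrak{sl}(3,\R)$. Invariance gives $B(Xu,v^*)=B(X,[u,v^*])=-24\langle Xu,v\rangle$, and the vectors $Xu$ span $V$. For $\xi=X+u+v^*\neq0$, we conclude that
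\[B(\xi,\sigma\xi)=-8\tr XX^\top-24|u|^2-24|v|^2<0.\]
Thus $B$ is negative definite on $\fg^+\oplus i\fg^-$, which is therefore $\fg_2^c$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}~(b)}
By Lemma~\ref{le:kappa} and the scaling law for $\kappa$, two model spaces of dimension $11$ agree up to scaling if and only if their invariants $\kappa$ have the same sign. Lemma~\ref{le:G2} realizes the two nonzero signs. The dilations of the Carnot group $\mathsf A_{3,3}$ make it isometric to all of its rescalings, so it realizes $\kappa=0$.\qed

\section{Model spaces with growth vector $(3,6,14)$}\label{sec:14}

The last case requires no further calculation.

\begin{proof}[Proof of Theorem~\ref{th:main}~{\rm (c)}]
By Lemma~\ref{le:kappa}, all model spaces of step and rank three and of dimension $14$ have $\kappa=0$, and hence are isometric to each other. By Section~\ref{sec:carnot}, $\mathsf F[3,3]$ is one of them.
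\end{proof}

Since Lemma~\ref{le:dimension} allows no other dimensions, the proof of Theorem~\ref{th:main} is complete.

\end{document}
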